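\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ee}{{\rm e}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.} #2\\}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
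\numberwithin{equation}{section}

\title{Entropy convexity and the distance cost\\ on branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal Transport with the distance cost gives rise to two curvature-dimension conditions: $\CD^1(K,N)$, which prescribes the curvature of the transport rays of every $1$-Lipschitz function, and $\CD_1(K,N)$, which asks for convexity of the entropy along $W_1$-geodesics. Cavalletti, Gigli and Santarcangelo proved that they agree on essentially non-branching spaces. We determine what happens without this assumption. The implication $\CD_1(K,N)\Rightarrow\CD^1(K,N)$ always holds. The converse holds on all spaces if and only if $N\le2$: for every $K$ and every $N>2$ there is a compact $\CD^1(K,N)$ space which satisfies no $\CD_1$ condition and no Lott--Sturm--Villani condition.
\end{abstract}

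\section{Introduction}

In the theory of Lott--Villani \cite{LV} and Sturm \cite{StI,StII}, a metric measure space $(X,\sfd,\mm)$ has Ricci curvature at least $K$ and dimension at most $N$ when the R\'enyi entropy is suitably convex along $W_2$-geodesics. This is the $\CD(K,N)$ condition. It allows geodesics to branch, as they do in $(\R^2,\|\cdot\|_\infty)$, whereas much of the finer theory assumes that they essentially do not.

A second approach comes from $L^1$-Optimal Transport. Following the localization theorems of Klartag \cite{Kl} and Cavalletti--Mondino \cite{CMo}, Cavalletti and Milman \cite{CMi} introduced the $\CD^1(K,N)$ condition: along the transport rays of a $1$-Lipschitz function, $\mm$ splits into one-dimensional $\CD(K,N)$ measures. They proved that it is equivalent to $\CD(K,N)$ on essentially non-branching spaces of finite mass, and proposed to study it in the presence of branching. Still for essentially non-branching spaces, the equivalence was extended to locally finite measures in \cite{Li} and to all exponents $p>1$ in \cite{ACCMS}.

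The exponent $p=1$ was treated by Cavalletti, Gigli and Santarcangelo \cite{CGS}. They defined $\CD_1(K,N)$ through convexity along $W_1$-geodesics and proved that it is equivalent to $\CD^1(K,N)$, provided that $\mm(X)=1$ and the space is essentially non-branching. Both halves of their proof use that the rays partition the transport set up to a null set. We keep the normalization $\mm(X)=1$ and decide, for each implication and each $(K,N)$, whether the non-branching assumption can be dropped.

\begin{theorem}\label{T:main}
Let $K\in\R$ and $N\in(1,\infty)$, and consider metric measure spaces with $\mm(X)=1$ and $\supp(\mm)=X$.
\begin{enumerate}
\item[(1)] Every $\CD_1(K,N)$ space satisfies $\CD^1(K,N)$.
\item[(2)] If $N\le2$, every $\CD^1(K,N)$ space satisfies $\CD_1(K,N)$, and also $\CD(K,N)$.
\item[(3)] If $N>2$, there is a compact geodesic $\CD^1(K,N)$ space which satisfies neither $\CD_1(K',N')$ nor $\CD(K',\infty)$, for any $K'\in\R$ and $N'\in(1,\infty)$.
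\end{enumerate}
Thus $\CD^1(K,N)$ and $\CD_1(K,N)$ are equivalent without non-branching assumptions exactly when $N\le2$.
\end{theorem}

Parts (2) and (3) give the same threshold for the implication from $\CD^1(K,N)$ to $\CD(K,N)$ of \cite{CMi}. The reason for the threshold is that a sum of one-dimensional $\CD(K,N)$ densities is again one when $N\le2$, but need not be when $N>2$.

In (1) the rays have to be selected, and they have to be maximal. We obtain them as limits of discrete chains, whose steps are given by a continuous form of the density decomposition of a bipartite graph \cite{Fu,CX,Ch}. For (2) we show that there is no branching at all if $N<2$, while for $N=2$ we construct the interpolation by successive reroutings. The space in (3) is a thin non-convex domain in $(\R^2,\|\cdot\|_\infty)$, a type of example introduced by Rajala \cite{Ra} to disprove the local-to-global property.

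\section{Background material}

Throughout, $(X,\sfd)$ is complete and separable, $\mm$ is a Borel probability measure with full support, and
\[
n:=N-1>0.
\]
We write $\Geo(X)$ for the constant speed geodesics on $[0,1]$, $\ell(\gamma)$ for the length and $\ee_r(\gamma)=\gamma_r$. The mass of a measure $\mu$ is $|\mu|$, and the marginals of a measure $\pi$ on $X\times X$ are $\pi^1,\pi^2$. All the spaces we meet are proper and geodesic (see the end of this section), and we assume this in Section \ref{S:L1}.

\subsection{$L^1$-Optimal Transport}\label{S:L1}

Let $u$ be $1$-Lipschitz and $t:=-u$. The closed set $\Gamma_u=\{(x,y):t(y)-t(x)=\sfd(x,y)\}$ is a partial order, written $x\preceq y$. We put
\[
R_\ell:=\Gamma_u\cap\{\sfd=\ell\},
\]
and denote images and preimages under this relation by $R_\ell(A)$ and $R_\ell^{-1}(B)$. A set $D$ is \emph{order-convex} if $x\preceq z\preceq y$ and $x,y\in D$ imply $z\in D$.

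A \emph{ray} is an isometric embedding $\gamma:I\to X$ of a closed non-degenerate interval, with $t(\gamma_s)=s$; we identify it with its image. A \emph{transport ray} is a ray which is maximal under inclusion. The union of the rays contained in $D$ is $\T(D)$, and $\T_u:=\T(X)$ is the transport set.

\begin{lemma}\label{L:hull}
Let $E\ne\emptyset$ be compact and $\hat E=\{z:x\preceq z\preceq y\text{ for some }x,y\in E\}$. There is a $1$-Lipschitz function $v$ such that $\Gamma_v$ and $\Gamma_u\cap(\hat E\times\hat E)$ coincide off the diagonal.
\end{lemma}

\begin{proof}
The smallest and largest $1$-Lipschitz extensions $v_-\le v_+$ of $u|_E$ agree exactly on $\hat E$. Let $v=\sum_{j\ge1}2^{-j}v_j$, where $(v_j)$ is dense among all such extensions for locally uniform convergence. A pair lies in $\Gamma_v$ if and only if it lies in $\Gamma_{v'}$ for every extension $v'$. This gives one inclusion.

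If $(x,y)\in\Gamma_v$ and $x\ne y$, then $v_+-v_-$ has the same value at $x$ and $y$. If this value were positive, we could take $v_-(y)<c<\min\{v_+(y),v_-(x)\}$, and the median $v'$ of $v_-,c,v_+$ would be an extension with $(x,y)\notin\Gamma_{v'}$.
\end{proof}

The next lemma is a form of the density decomposition; see \cite{Fu,CX} for finite sets and \cite{Ch} for measurable relations. We prove the version we need. We use a theorem of Kellerer (see \cite[Lemma A.1]{BLS}): given finite measures $\mu,\nu$, a Borel subset of $X\times X$ either carries a non-zero measure with marginals at most $\mu$ and $\nu$, or is contained in $(Z\times X)\cup(X\times Z')$ with $\mu(Z)=\nu(Z')=0$.

\begin{lemma}\label{L:density}
Let $R\subset R_\ve$ be closed and let $\mu,\nu$ be finite measures. Assume that, for compact sets, $\mu(A)>0$ implies $\nu(R(A))>0$ and $\nu(B)>0$ implies $\mu(R^{-1}(B))>0$. Then there are a measure $\pi$ on $R$, Borel functions $p,q$ with values in $(0,\infty)$, and sets $X',Y'$ of full $\mu$- and $\nu$-measure such that
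\[
\pi^1=\mu,\qquad (p(x)\pi)^2=\nu,\qquad p(x)=q(y)\ \ \pi\text{-a.e.},\qquad q(y)\le p(x)\ \text{ on }R\cap(X'\times Y').
\]
\end{lemma}

\begin{proof}
The measures $\pi$ on $R$ with $\pi^1=\mu$ form a non-empty weakly compact set. Choose one which maximizes the upper semicontinuous functional $\int\sqrt\rho\,d\nu$, where $\rho$ is the density of $\pi^2$ with respect to $\nu$. Put $\rho=\infty$ on a $\nu$-null set carrying the singular part. Let $\bar\rho(x)$ be the essential supremum of $\rho$ for the conditional measure $\pi_x$.

We claim that $\rho(y)\ge\bar\rho(x)$ on $R\cap(X'\times Y')$ for suitable $X',Y'$. Otherwise there are $0<s<s'$, $c>0$ and a non-zero $\varsigma$, with marginals at most $\mu,\nu$, carried by the pairs in $R$ with $\rho(y)<s$ and $\pi_x(\rho>s')\ge c$. Add $\delta\varsigma$ to $\pi$ and subtract $\delta\,\varsigma^1(dx)\,\pi_x(dy\,|\,\rho>s')$, which is at most $(\delta/c)\pi$. The functional increases by at least
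\[
\tfrac12\delta|\varsigma|\big((s+\delta)^{-1/2}-(s'(1-\delta/c))^{-1/2}\big),
\]
and this is positive for small $\delta$. The claim follows.

If $\bar\rho=\infty$ on a compact $A\subset X'$, then $\rho=\infty$ on $R(A)\cap Y'$, so $\mu(A)=0$. Hence $\pi^2\ll\nu$, and the claim gives $\rho(y)=\bar\rho(x)>0$ for $\pi$-a.e.\ $(x,y)$. If $\rho=0$ on a compact $B\subset Y'$, then $\bar\rho=0$ on $R^{-1}(B)\cap X'$, so $\nu(B)=0$. Take $p=1/\bar\rho$ and $q=1/\rho$.
\end{proof}

\subsection{Curvature-Dimension conditions}

For a finite measure $\mu$ with absolutely continuous part $\rho\mm$, let $\cE_N(\mu)=\int\rho^{1-1/N}d\mm$, the opposite of the R\'enyi entropy. It is weakly upper semicontinuous and additive on mutually singular measures. Moreover
\begin{equation}\label{E:ent}
\cE_N(\mu)\ge c^{1/N}|\mu|\ \text{ if }c\mu\le\mm,\qquad
\cE_N(\mu)\le|\mu|^{1-1/N}\mm(Z)^{1/N}\ \text{ if }\mu(X\setminus Z)=0.
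\end{equation}
Put $\ell_*=\pi\sqrt{n/K}$ if $K>0$, and $\ell_*=\infty$ otherwise. For $\ell<\ell_*$, the function $r\mapsto\sigma^{(r)}_{K,n}(\ell)$ solves $\sigma''+(K\ell^2/n)\sigma=0$ with values $0,1$ at $r=0,1$; it is $+\infty$ for $\ell\ge\ell_*$. Let $\tau^{(r)}_{K,N}=r^{1/N}(\sigma^{(r)}_{K,n})^{n/N}$ and
\[
M^{(r)}_\ell(c_0,c_1):=\big(\sigma^{(1-r)}_{K,n}(\ell)\,c_0^{1/n}+\sigma^{(r)}_{K,n}(\ell)\,c_1^{1/n}\big)^n .
\]

\begin{definition}[\cite{CGS}]
The space satisfies $\CD_1(K,N)$ if any two probability measures $\mu_i=\rho_i\mm$ with finite first moment are joined by a $W_1$-optimal plan $\Pi\in\cP(\Geo(X))$ such that $\mu_r:=(\ee_r)_\sharp\Pi\ll\mm$ and
\begin{equation}\label{E:CD}
\cE_{N'}(\mu_r)\ge\int\Big[\tau^{(1-r)}_{K,N'}(\ell(\gamma))\rho_0(\gamma_0)^{-1/N'}+\tau^{(r)}_{K,N'}(\ell(\gamma))\rho_1(\gamma_1)^{-1/N'}\Big]d\Pi
\end{equation}
for all $r\in[0,1]$ and $N'\ge N$. With $W_2$ in place of $W_1$ this is $\CD(K,N)$.
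\end{definition}

A \emph{$\CD(K,N)$ density} on an interval $I$ is a continuous function $h$, positive in the interior, with $(h^{1/n})''+(K/n)h^{1/n}\le0$ in distributions. Equivalently, $h(s+r\ell)\ge M^{(r)}_\ell(h(s),h(s+\ell))$. It follows that $h'/h\le C(\delta)$ at distance at least $\delta$ from the left endpoint, and that
\begin{equation}\label{E:sup}
\sup h\le C(\delta)\int_I h\qquad\text{if }|I|\ge\delta .
\end{equation}
A \emph{needle} is a measure $\gamma_\sharp(h\cL^1)$, where $\gamma:I\to X$ is a ray and $h$ is a $\CD(K,N)$ density on $I$.

\begin{definition}[\cite{CMi,CGS}]
The space satisfies $\CD^1(K,N)$ if for every $1$-Lipschitz $u$ there are a set $\{X_\alpha\}_{\alpha\in Q}$ of transport rays and a disintegration
\[
\mm\llcorner_{\T_u}=\int_Q\mm_\alpha\,\qq(d\alpha)
\]
in which $\qq$-a.e.\ $\mm_\alpha$ is a needle of mass one with support $X_\alpha$.
\end{definition}

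\begin{remark}
This condition is called $\CD^1_{Lip}(K,N)$ in \cite{CMi}. As there, different rays are allowed to meet. They must however be \emph{distinct}: if a ray could be repeated with different densities, an interval weighted by any sum of $\CD(K,N)$ densities would qualify. We verify distinctness in parts (1) and (3) of Theorem \ref{T:main}.
\end{remark}

A $\CD_1(K,N)$ space is proper \cite[Section 3.1]{CGS}. It is then geodesic, since any two balls are joined by a geodesic. A $\CD^1(K,N)$ space satisfies $\MCP(K,N)$ \cite[Section 8]{CMi}: the $r$-intermediate points between a Borel set $A$ and a point $o$ have measure at least $\int_A\tau^{(1-r)}_{K,N}(\sfd(x,o))^N d\mm$. In particular it is proper and geodesic, and the Bishop--Gromov inequality holds.

\section{Comparison of the two formulations}

We treat the implications of Theorem \ref{T:main} one at a time. Auxiliary notation is local to each subsection.

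\subsection{$\CD_1(K,N)\implies\CD^1(K,N)$}

Fix a $1$-Lipschitz function $u$. We say that a closed order-convex set $D$ has \emph{property} (B) if
\begin{equation}\tag{B}
\mm\big(R_{r\ell}(A)\cap R^{-1}_{(1-r)\ell}(B)\big)\ge|\pi|\,M^{(r)}_\ell(c_0,c_1)
\end{equation}
whenever $0<\ell<\ell_*$, $0<r<1$, $c_0,c_1\ge0$, the sets $A,B\subset D$ are compact, and $\pi$ is a finite measure on $R_\ell\cap(A\times B)$ with $c_0\pi^1\le\mm$ and $c_1\pi^2\le\mm$. Part (1) follows from the next two statements.

\begin{lemma}\label{L:B}
If $X$ satisfies $\CD_1(K,N)$, then $D=X$ has property {\rm(B)}.
\end{lemma}

\begin{proof}
\step{1}{Interpolation inside $\Gamma_u$.}
Let $\mu_0,\mu_1$ be compactly supported probability measures which have a coupling on $\Gamma_u$. Suppose that $|t(y)-t(x)-\ell|<\omega$ on the product of their supports, with $\omega$ small. We claim that they are joined by a plan on geodesics with $\gamma_0\preceq\gamma_1$ such that, for all $s\in[0,1]$,
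\begin{equation}\label{E:interp}
\cE_N(\mu_s)\ge\tau_\omega^{1-s}\cE_N(\mu_0)+\tau_\omega^{s}\cE_N(\mu_1),\qquad\tau^s_\omega:=\min_{|\ell'-\ell|\le\omega}\tau^{(s)}_{K,N}(\ell').
\end{equation}
Approximate the singular parts by absolutely continuous measures with uniformly bounded supports; this does not decrease $\cE_N$. The plans given by $\CD_1(K,N)$ subconverge to an optimal plan. Its endpoints lie in $\Gamma_u$, because $u$ is a Kantorovich potential. Hence the geodesics with $|\ell(\gamma)-\ell|\ge\omega$ have vanishing mass. By \eqref{E:ent}, the integral of $\rho_i(\gamma_i)^{-1/N}$ over them vanishes as well. Now \eqref{E:interp} follows from \eqref{E:CD} by upper semicontinuity.

\step{2}{Stretching along the rays.}
Let $\pi$ be as in (B), fix integers $k_0,k_1\ge1$ and let $\eta\to0$. Let $\pi_j$ be the restriction of $\pi$ to $\{j\eta\le t(x)<(j+1)\eta\}$. If $\pi_j\ne0$, let $\mu^j_s$ interpolate its normalized marginals as in Step 1. Then $\mu_s^j$ is concentrated on $\{j\eta\le t-s\ell<(j+1)\eta\}$. Consequently the summands in each of
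\[
\bar\mu_0=\frac1{k_0}\sum_{i=0}^{k_0-1}\mu^j_{i\eta/\ell},\qquad\bar\mu_1=\frac1{k_1}\sum_{i=0}^{k_1-1}\mu^j_{1-i\eta/\ell}
\]
are mutually singular, and $\cE_N(\bar\mu_i)\ge(1-o(1))(k_ic_i|\pi_j|)^{1/N}$ uniformly in $j$.

Step 1 applies to $\bar\mu_0,\bar\mu_1$. Their $r$-interpolant is concentrated on a set $Z_j$ contained in a $t$-slab of width $((1-r)k_0+rk_1)\eta$, and consecutive slabs differ by a translation of $\eta$. By \eqref{E:ent},
\[
\mm(Z_j)\ge(1-o(1))|\pi_j|\big(\tau^{(1-r)}_{K,N}(\ell)(k_0c_0)^{1/N}+\tau^{(r)}_{K,N}(\ell)(k_1c_1)^{1/N}\big)^N .
\]
Each $z\in Z_j$ satisfies $x\preceq z\preceq y$ for some $x\in A$, $y\in B$ at distances $r\ell+O(\eta)$ and $(1-r)\ell+O(\eta)$. By compactness, $\bigcup_jZ_j$ eventually lies in any given neighbourhood of the set in (B). No point belongs to more than $(1-r)k_0+rk_1+1$ of the $Z_j$.

Sum over $j$, let $\eta\to0$, and then let $k_0,k_1\to\infty$ with a prescribed limiting ratio. The left side of (B) is then at least
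\[
|\pi|\big(\tau^{(1-r)}_{K,N}(\ell)(L_0c_0)^{1/N}+\tau^{(r)}_{K,N}(\ell)(L_1c_1)^{1/N}\big)^N
\]
for all $L_0,L_1\ge0$ with $(1-r)L_0+rL_1=1$. As in \cite{CMo,CGS}, take $(1-r)L_0$ and $rL_1$ proportional to $\sigma^{(1-r)}_{K,n}(\ell)c_0^{1/n}$ and $\sigma^{(r)}_{K,n}(\ell)c_1^{1/n}$. This gives (B).
\end{proof}

\begin{proposition}\label{P:needles}
Let $X$ be proper and geodesic, and let $D$ have property {\rm(B)}. Then $\mm\llcorner_{\T(D)}$ is an integral of needles of mass one whose rays are maximal in $D$. There is a Borel function $H$ on $D$ such that $h'/h=H\circ\gamma$ a.e.\ on almost every needle. In particular, after discarding a null set, distinct needles have distinct rays.
\end{proposition}

\begin{proof}
We may normalize $\mm(D)=1$. All relations are restricted to $D$. Put
\[
a(x)=\sup\{\sfd(y,x):y\in D,\ y\preceq x\},\qquad b(x)=\sup\{\sfd(x,y):y\in D,\ x\preceq y\}.
\]
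The sets $\{a\ge\ve\}=R_\ve(D)$ and $\{b\ge\ve\}=R_\ve^{-1}(D)$ are closed. Let $\ve$ range over $\ve_k=2^{-k}\ve_0$, where $\ve_0$ is small and all the sets $\{a=\ve_k\}$, $\{b=\ve_k\}$ are null.

\step{1}{Expansion ratios.}
A compact subset $A$ of $\{b\ge\ve\}$ of positive measure meets some $\{b\ge\ell\}$, $\ve<\ell<\ell_*$, in positive measure. A measurable selection and (B) with $c_1=0$ give $\mm(R_\ve(A))>0$. The same holds backwards. So Lemma \ref{L:density} applies to $\mm\llcorner_{\{b\ge\ve\}}$ and $\mm\llcorner_{\{a\ge\ve\}}$, and yields $\pi_\ve,p_\ve,q_\ve$. Set $p_\ve=0$ on $\{b<\ve\}$. We call \emph{good} the points of a set of full measure on which, for all $k$,
\begin{equation}\label{E:switch}
q_\ve(y)\le p_\ve(x)\qquad\text{whenever }(x,y)\in R_\ve .
\end{equation}
With $\omega_\ve:=1/\sigma^{(1/2)}_{K,n}(2\ve)=2-K\ve^2/n+O(\ve^4)$, we claim that
\begin{align}
q_\ve^{-1/n}+p_\ve^{1/n}&\le\omega_\ve&&\text{a.e.\ on }\{a\ge\ve,\ b\ge\ve\},\label{E:conc}\\
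1+p_{2\ve}^{1/n}&\le\omega_\ve\,p_\ve^{1/n}&&\text{a.e.\ on }\{b\ge2\ve\},\ k\ge1.\label{E:scale}
\end{align}

Let $\theta,\theta'>0$ be rational and $E=\{a,b\ge\ve,\ q_\ve\le\theta,\ p_\ve\ge\theta'\}$. Glue $p_\ve\pi_\ve\llcorner_{D\times E}$ and $\pi_\ve\llcorner_{E\times D}$ along their common marginal $\mm\llcorner_E$. We get a measure on $R_{2\ve}$ of mass $\mm(E)$, with marginals at most $\theta\mm$ and $\mm/\theta'$. Up to arbitrarily small mass it is concentrated on $A\times B$, for compact sets of good points $A\subset\{p_\ve\le\theta\}$ and $B\subset\{q_\ve\ge\theta'\}$. By \eqref{E:switch}, the good points of $R_\ve(A)\cap R_\ve^{-1}(B)$ lie in $E$. Thus (B) gives $\mm(E)\ge\mm(E)M^{(1/2)}_{2\ve}(1/\theta,\theta')$, which proves \eqref{E:conc}.

Next let $E=\{b\ge2\ve,\ p_\ve\le\theta,\ p_{2\ve}\ge\theta'\}$. The marginals of $\pi_{2\ve}\llcorner_{E\times D}$ are at most $\mm$ and $\mm/\theta'$. Choose as before $A\subset E$ and $B\subset\{q_{2\ve}\ge\theta'\}$, and let $Z=R_\ve(A)\cap R_\ve^{-1}(B)$. For $\pi_\ve$-a.e.\ $(x,y)$ with $y\in Z$ we have $p_\ve(x)=q_\ve(y)\le\theta$ and $x\in R_{2\ve}^{-1}(B)$, hence $x\in E$ by \eqref{E:switch}. Therefore $\mm(Z)\le\theta\mm(E)$. Now (B) gives $\theta\mm(E)\ge\mm(E)M^{(1/2)}_{2\ve}(1,\theta')$, which proves \eqref{E:scale}.

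From now on good points also satisfy \eqref{E:conc} and \eqref{E:scale}. Put
\[
H_k:=n\,(p_{\ve_k}^{1/n}-1)/\ve_k\ \ge\ -n/\ve_k .
\]
By \eqref{E:scale}, $H_k\ge(1+O(\ve_k^2))H_{k-1}+O(\ve_k)$ on $\{b\ge\ve_{k-1}\}$. So at good points $H_k$ converges to some $H\in[-\infty,\infty]$, and for every $\delta>0$ there is $\Lambda(\delta)<\infty$ with
\begin{equation}\label{E:lower}
H_k\ge-\Lambda(\delta)\quad\text{on }\{b\ge\delta\},\text{ for all large }k .
\end{equation}

\step{2}{Chains and their limits.}
Choose $x_0$ with law $\mm\llcorner_D$. Generate $x_1,x_2,\dots$ with the forward kernel of $\pi_\ve$ until $b<\ve$, and $x_{-1},x_{-2},\dots$ with the backward kernel of $p_\ve\pi_\ve$ until $a<\ve$. Almost surely all these points are good. Define weights by $h_0=1$ and $h_{j+1}=p_\ve(x_j)h_j$.

The marginal conditions say the following. Weighting the law of the chain by $h_j$ and moving the origin to $x_j$ gives the original law, restricted to the event that $x_{-j}$ exists. Restricting $x_0$ to a $t$-slab of width $\ve$, we first see that $\sum_jh_j<\infty$ almost surely. Then the random probability measure $\nu_k=\sum_jh_j\delta_{x_j}/\sum_ih_i$ satisfies
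\[
\E\int f\,d\nu_k=\sum_j\E\Big[f(x_0)\frac{h_{-j}}{\sum_ih_i}\Big]=\int_Df\,d\mm .
\]
Hence the laws of the $\nu_k$ are tight. By Skorokhod's theorem we may assume, along a subsequence, that $\nu_k\to\nu$ weakly almost surely, with $\E\nu=\mm\llcorner_D$. The construction is symmetric under reversal of the order, which exchanges $p_\ve$ and $1/q_\ve$.

Join the points of the chain by a geodesic, parametrized by $t$ on an interval $I_k$. Interpolate the values $(\nu_k(\{x_j\})/\ve)^{1/n}$ by solutions of $g''+(K/n)g=0$. By \eqref{E:conc}, the $n$-th power of the resulting function $g_k$ is a $\CD(K,N)$ density.

If $\liminf|I_k|=0$, then $\nu$ is a Dirac mass. Along any subsequence on which $|I_k|$ is bounded below, the $g_k$ are uniformly bounded by \eqref{E:sup}, and uniformly semiconcave. Thus the intervals, the geodesics and the $g_k$ subconverge, and $\nu$ is a needle $\gamma_\sharp(h\cL^1)$ on the whole limit interval $I$. Since $\nu$ determines these data, there are two cases:
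\begin{itemize}
\item $\nu$ is a Dirac mass and $|I_k|\to0$;
\item $\nu$ is a needle, $I_k\to I$, the geodesics converge to $\gamma$, $g_k^n\to h$ in the interior of $I$, and the values of $H_k$ along the chain converge to $h'/h$ wherever $h$ is differentiable.
\end{itemize}
For bounded continuous $f$, Fatou's lemma now gives
\[
\E\Big[\int|\arctan(h'/h)-f|\,d\nu;\ \nu\text{ is a needle}\Big]\le\lim_k\int_D|\arctan H_k-f|\,d\mm .
\]
Letting $f\to\arctan H$ in $L^1(\mm)$, we obtain $h'/h=H\circ\gamma$.

\step{3}{A bound on the flux.}
For rational $S$ and $\delta>0$ let
\[
W=\{x\in D:0\le t(x)-S\le a(x)\},\qquad V=W\cap\{t\ge S+\delta\}.
\]
These sets are closed and contain all successors of their points, and the sets $V$ cover $\{a>0\}$. Apply Steps 1 and 2 to $W$, if it is not null. All its chains start within $\ve$ of the level $S$. So $\mm\llcorner_W$ is an integral, with respect to a finite measure $\qq'$, of needles starting at the level $S$ and of Dirac masses on that level. By \eqref{E:sup},
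\begin{equation}\label{E:aux}
\mm(E)\le C\int\cL^1(\gamma^{-1}(E))\,d\qq'\qquad\text{for Borel }E\subset V.
\end{equation}
In particular $\{a>0,\ b=0\}$ is null. By symmetry, $\T(D)=\{a>0,\ b>0\}$ up to a null set.

We return to the ratios of $D$. Fix $\lambda>0$ with $\lambda^2>n|K|+1$, put $\theta=(1-\lambda\ve/n)^n$, and let $\Sigma_k$ be the set of good points with $a\ge\ve$ and $p_\ve<\theta\le q_\ve$. For large $k$ we have $\theta^{1/n}+\theta^{-1/n}\ge\omega_\ve$. Hence, for good $(x,y)\in R_\ve$, \eqref{E:switch} and \eqref{E:conc} give
\begin{equation}\label{E:prop}
p_\ve(x)<\theta\ \Longrightarrow\ q_\ve(y)<\theta\ \Longrightarrow\ p_\ve(y)<\theta .
\end{equation}
On $\qq'$-a.e.\ needle, almost every class of parameters modulo $\ve$ consists of good points, and so meets $\Sigma_k$ at most once. By \eqref{E:aux}, for relatively open $U\subset D$,
\begin{equation}\label{E:flux}
\mm(\Sigma_k\cap V\cap U)\le C\ve_k\,\qq'(\text{needles meeting }U),
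\end{equation}
with $C$ independent of $k$, $\lambda$ and $U$.

\step{4}{Dirac masses do not charge $\T(D)$.}
Take also $\lambda>\Lambda(\delta)$. On a chain with $|I_k|<\eta$, a point of $V\cap\{b\ge\delta\}$ has $p_\ve\ge\theta$. It is therefore followed by the point of the chain in $\Sigma_k\cap V$, whose weight is at least $\theta^{\eta/\ve}$ times its own. By \eqref{E:flux}, for large $k$,
\[
\E\big[\nu_k(V\cap\{b\ge\delta\});\ |I_k|<\eta\big]\le(\eta/\ve)\,\theta^{-\eta/\ve}\,\mm(\Sigma_k\cap V)\le C\eta e^{2\lambda\eta}.
\]
The measures $\E[\nu_k;\nu\text{ is Dirac}]$ converge weakly and are dominated by $\mm$, so they converge on every Borel set. Since $\eta$ is arbitrary, their limit vanishes on $V\cap\{b\ge\delta\}$, and hence on $\T(D)$. Thus $\mm\llcorner_{\T(D)}=\E[\nu;\nu\text{ is a needle}]$.

\step{5}{Maximality.}
Suppose that, with positive probability, $\nu$ is a needle with a last point $z=\gamma_\beta$ and $b(z)>0$. Along such a needle $b\ge b(z)$. So $h'/h$ is bounded below by \eqref{E:lower}, and $h(\beta)>0$. We can thus fix rational $S$ and $\delta>0$ such that the event
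\[
\Omega=\{b(z)\ge\delta,\quad h(\beta)\ge\delta,\quad\inf I<S<\beta-\delta\}
\]
has positive probability. Given $\delta'>0$, take $\lambda>\max\{\Lambda(\delta),\Lambda(\delta')\}$ in Step 3 and put
\[
U=\{x\in D:\ b(x)<\delta',\ \ \sfd(x,\{b\ge\delta\})<\delta'\}.
\]

On $\Omega$, for large $k$, the chain has a last point, where $p_\ve=0$. By \eqref{E:prop}, the points with $p_\ve<\theta$, that is with $H_k<-\lambda$, form a final part of the chain. Its length tends to zero, because $h'/h\ge-\Lambda(\delta)$. So its first point $z_k$ lies in $\Sigma_k\cap V$ and converges to $z$. By \eqref{E:lower}, $b(z_k)<\delta'$, so eventually $z_k\in U$. All ratios before $z_k$ are at least $\theta$, whence $\liminf\nu_k(\{z_k\})/\ve_k\ge h(\beta)$. Fatou's lemma and \eqref{E:flux} yield
\[
\delta\,\mathbb P(\Omega)\le C\,\qq'(\text{needles meeting }U).
\]
The right side tends to zero as $\delta'\downarrow0$. Indeed, a ray meeting all these sets $U$ would have a last point, lying both in $\{b=0\}$ and in the closed set $\{b\ge\delta\}$. This contradiction proves forward maximality. Backward maximality follows by symmetry.
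\end{proof}

\begin{remark}\label{R:hall}
Suppose that $\mm(R_\ve(A)\cap D)\ge(1+c\ve)\mm(A)$ for all small $\ve$ and all compact $A\subset D$ in a given $t$-slab. Then $H\ge c$ a.e.\ on the slab. To see this, let $E$ be the set of good points of the slab with $p_\ve\le\theta$. By \eqref{E:switch} and the marginal conditions, $\mm(R_\ve(E)\cap D)\le\theta\mm(E)$. So $E$ is null if $\theta<1+c\ve$. Likewise, the same hypothesis on $R_\ve^{-1}$ gives $H\le-c$.
\end{remark}

\subsection{$\CD^1(K,N)\implies\CD_1(K,N)$ for $N<2$}

For non-branching spaces, $\CD^1(K,N)$ implies $\CD_1(K,N)$ by \cite[Theorem 1.1]{CGS} and $\CD(K,N)$ by \cite[Theorem 1.1]{CMi}. So it suffices to prove the following. For related one-dimensionality results under Riemannian or non-branching type assumptions, see \cite{KL,Sc}.

\begin{proposition}
A $\CD^1(K,N)$ space with $N<2$ is non-branching.
\end{proposition}

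\begin{proof}
Assume that $X$ is not a point, and write $\sfd_o=\sfd(o,\cdot)$. The function $u=-\sfd_o$ gives a decomposition of $\mm$ into needles issuing from $o$. Choose $x$ with law $\mm$. Conditionally on $x$, choose independently a needle through $x$ for each of the base points under consideration. For Lipschitz $f$, let $D_of$ be the derivative of $f$ at $x$ along the needle from $o$. It exists almost surely.

\step{1}{There is only one direction.}
Let $F:X\to\R^2$ be Lipschitz. We claim that $D_oF$ and $D_{o'}F$ are almost surely parallel. The argument is the familiar dimension count for independent families of curves; compare \cite{Ba}.

Otherwise the support of their joint law contains a pair $(v,w)$ of independent vectors. Fix an integer $k$ and $0<\kappa\ll1/k$. Let $S$ be the closed set of starting points of unit speed geodesics $\xi$ with $|F(\xi_s)-F(\xi_0)-sw|\le\kappa s$ for $s\in[0,s_*]$. For small $s_*$, the event $\{x\in S,\ |D_oF-v|<\kappa\}$ has positive probability. So there are a ray $\gamma$ and a density point $t_0$ of $\gamma^{-1}(S)$ with $|(F\circ\gamma)'(t_0)-v|<\kappa$.

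For small $r$ and $1\le i\le k$, choose $t_i\in\gamma^{-1}(S)$ within $\kappa r$ of $t_0+ir$, and a corresponding geodesic $\xi^i$. For $1\le j\le k$,
\[
F(\xi^i_{jr})=F(\gamma_{t_0})+r(iv+jw)+O(\kappa kr).
\]
These $k^2$ points $\xi^i_{jr}$ are $cr$-separated and lie in a ball of radius $3kr$, with $c>0$ independent of $k$. Bishop--Gromov gives $k^2\le Ck^N$, which is false for large $k$.

For $F=(\sfd_o,f)$ the claim reads $D_{o'}f=\epsilon\,D_of$, where $\epsilon=D_{o'}\sfd_o$. The choice $f=\sfd_{o'}$ shows that $\epsilon=\pm1$.

\step{2}{An estimate for the excess.}
Let $e=\sfd_o+\sfd_{o'}-\sfd(o,o')$, and fix $z_0\notin\{o,o'\}$ with $e(z_0)=0$. Below, $z$ is any point near $z_0$, all radii are small, and the constants are uniform. We have $D_oe=1+\epsilon$. Let $P$ be the event $\{\epsilon=1\}$.

For $0<\eta\le\rho$ put $f=(\eta-e-\eta\sfd_z/\rho)_+$. This function vanishes at $o,o'$, and $h'/h\le C$ on its support for the needles from these two points. Integration by parts gives
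\[
2\,\E[D_of;P]=\E[D_of+D_{o'}f]\ge-C\int f\,d\mm\ge-C\eta\,\mm(B_\rho(z)).
\]
On $P\cap\{f>0\}$ we have $D_of\le-1$, and $D_of=0$ on $\{f=0\}$. Hence $P\cap\{f>0\}$ has probability at most $C\eta\,\mm(B_\rho(z))$. Let $\chi=(1-2e/\eta)_+$. Since $|D_z\chi|=|D_o\chi|\le(4/\eta)1_{P\cap\{e<\eta/2\}}$, we get
\begin{equation}\label{E:grad}
\E\big[|D_z\chi|;\ x\in B_{\rho/2}(z)\big]\le C\,\mm(B_\rho(z))\qquad(\rho\ge\eta).
\end{equation}
We also have $\mm(B_{sR}(z))\le Cs\,\mm(B_R(z))$ for $s\le1$. Indeed, let $s\le1/2$. A needle from $o$ meets the smaller ball within an interval of length $2sR$. The preceding arc of length $R/2$ lies in $B_R(z)$, and its density is at least a fixed multiple of the density on that interval.

\step{3}{The excess vanishes near $z_0$.}
Let $x_s$ be the point at distance $s\,\sfd_z(x)$ from $z$ on the needle from $z$ through $x$. On each needle this contraction increases the measure by a factor at most $Cs^{-N}$. Put $s_0=\eta/(8R)$. Using \eqref{E:grad} with $\rho=8sR$, and doubling,
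\begin{equation}\label{E:riesz}
\E\big[|\chi(x)-\chi(x_{s_0})|;\ x\in B_R(z)\big]\le CR\,\mm(B_R(z))\int_{s_0}^1s^{1-N}ds\le CR\,\mm(B_R(z)).
\end{equation}
Suppose that $e(y)>0$, and take $R=2\sfd(z_0,y)$ and $\eta$ very small. In \eqref{E:riesz} we have $\chi(x_{s_0})\ge1/2$ for $z=z_0$, and $\chi(x_{s_0})=0$ for $z=y$. Adding the two inequalities gives $\mm(B_{R/2}(z_0))\le CR\,\mm(B_{2R}(z_0))$. So $R$ is bounded below, and $e=0$ near $z_0$.

Thus $\{e=0\}\setminus\{o,o'\}$ is open and closed in $X\setminus\{o,o'\}$. Consider two geodesics of equal length, from $o$ to $o'$ and from $o$ to $o''$, which share an initial arc. The interior of the second one avoids $o,o'$ and meets $\{e=0\}$. Hence $e(o'')=0$, that is, $o''=o'$. Applying this to all their restrictions shows that they coincide.
\end{proof}

\subsection{$\CD^1(K,2)\implies\CD_1(K,2)$}

For $N=2$ branching does occur, and the decomposition given by $\CD^1$ need not be compatible with the measures to be transported. We use instead that $M^{(r)}_\ell$ is linear. The first tool turns inequalities between sets into plans.

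Let $Y_0,Y_1$ be compact metric spaces. Let $\Theta\subset Y_0\times X\times Y_1$ be compact and closed under switching: if $(a,c,b),(a',c,b')\in\Theta$, then $(a,c,b')\in\Theta$. Let $C(A,B)$ be the set of middle points of the triples in $\Theta\cap(A\times X\times B)$. By the marginals of a measure on $\Theta$ we mean those on $Y_0$ and $Y_1$.

\begin{lemma}\label{L:reroute}
Let $x:Y_0\to[0,\infty)$ and $y:Y_1\to[0,\infty)$ be continuous, with $x+y>0$ on $\Theta$. Let $\nn$ be a finite measure on $X$, and let $\mu_0,\mu_1$ be the marginals of some element of $\cP(\Theta)$. Suppose that
\[
\nn(C(A,B))\ge\int(x+y)\,d\pi
\]
for all compact $A,B$ and all $\pi$ on $\Theta\cap(A\times X\times B)$ with marginals at most $\mu_0,\mu_1$. Then there is $\pi\in\cP(\Theta)$ with marginals $\mu_0,\mu_1$ such that the projection of $(x+y)\pi$ to $X$ is at most $\nn$.
\end{lemma}

\begin{proof}
By the minimax theorem and Kantorovich duality, it suffices to prove
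\[
\int\phi\,d\mu_0+\int\psi\,d\mu_1\le\int w\,d\nn
\]
for bounded continuous $\phi,\psi$ and $w\ge0$ with $\phi(a)+\psi(b)\le w(c)(x(a)+y(b))$ on $\Theta$.

Let $V(s)$ be the maximum of $\int(\phi+\psi-s(x+y))\,d\pi$ over the measures on $\Theta$ with marginals at most $\mu_0,\mu_1$, and let $\pi_s$ attain it. The function $V$ is convex and Lipschitz, it vanishes for large $s$, and $V(0)\ge\int\phi\,d\mu_0+\int\psi\,d\mu_1$. Also $-V'(s)=\int(x+y)\,d\pi_s$ for a.e.\ $s$. So it is enough to show that
\begin{equation}\label{E:layer}
\int(x+y)\,d\pi_s\le\nn(\{w\ge s\}).
\end{equation}

Given $\eta>0$, duality provides continuous $f,g\ge0$ with $f+g\ge\phi+\psi-s(x+y)$ on $\Theta$ and $\int f\,d\mu_0+\int g\,d\mu_1\le V(s)+\eta^2$. Put $\alpha_0=\phi-sx-f$ and $\alpha_1=g-\psi+sy$. Then $\alpha_0(a)\le\alpha_1(b)$ on $\Theta$, and $\int(\alpha_1-\alpha_0)\,d\pi_s\le\eta^2$.

Partition $\R$ into intervals $I_i$ of length $\eta$. Averaging over translations, we may assume that $\alpha_0(a)$ and $\alpha_1(b)$ lie in the same interval outside a set of $\pi_s$-measure at most $\eta$. Choose compact $A_i\subset\alpha_0^{-1}(I_i)$ and $B_i\subset\alpha_1^{-1}(I_i)$ such that the sets $A_i\times X\times B_i$ carry all but $2\eta$ of $\pi_s$. The sets $C(A_i,B_i)$ are disjoint, since switching at a common point would violate $\alpha_0\le\alpha_1$. For the corresponding triples, $(w-s)(x+y)\ge\alpha_0-\alpha_1\ge-\eta$. Summing the hypothesis over $i$ gives $\nn(\{w\ge s-C\eta\})\ge\int(x+y)\,d\pi_s-C\eta$, and \eqref{E:layer} follows.
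\end{proof}

\begin{proposition}
A $\CD^1(K,2)$ space satisfies $\CD_1(K,2)$ and $\CD(K,2)$.
\end{proposition}

\begin{proof}
We first assume that $\mu_i=\rho_i\mm$ have compact support, with $\rho_i$ and $1/\rho_i$ bounded $\mu_i$-a.e. Fix $p>1$ and continuous Kantorovich potentials $\phi,\psi$, on the two supports, for the cost $\sfd^p/p$. Let $G$ be the compact set of geodesics with $\phi(\gamma_0)+\psi(\gamma_1)=\ell(\gamma)^p/p$. By strict convexity, two elements of $G$ passing through a point $c$ at a time $r\in(0,1)$ have the same length $\ell(c,r)$, and switching between them at $c$ gives an element of $G$.

\step{1}{The rate of stretching.}
This step follows the temporal theory of Kantorovich potentials of \cite[Part I]{CMi} and \cite{ACCMS}. Let
\[
\Psi(c,r)=\min_b\Big[\frac{\sfd(c,b)^p}{p(1-r)^{p-1}}-\psi(b)\Big],\qquad I_c=\{r\in(0,1):c\in\ee_r(G)\}.
\]
The triangle inequality and convexity give, for $r<r'$,
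\begin{equation}\label{E:HL}
\phi(a)-\frac{\sfd(a,c)^p}{pr^{p-1}}\le\Psi(c,r)\le\Psi(c',r')+\frac{\sfd(c,c')^p}{p(r'-r)^{p-1}},
\end{equation}
with equalities along $G$; here $\Psi(\cdot,1):=-\psi$. So $\Psi(c,\cdot)$ is locally semiconcave, and is touched from below on $I_c$ by functions with locally uniform $C^2$ bounds. On $I_c$ its derivative $\dot\Psi=\frac{p-1}p\ell^p$ therefore exists and is locally Lipschitz.

For a.e.\ $r\in I_c$ there is a second order expansion. We put $\zeta(c,r)=-\ddot\Psi/((p-1)\ell^p)$ if $\ell>0$, and $\zeta=0$ if $\ell=0$. In the first case $\zeta=-\partial_r\log\ell$ a.e.\ on $I_c$. The touching functions give $-1/(1-r)\le\zeta\le1/r$.

Let $\gamma\in G$ have positive length, and suppose that $\zeta=\zeta(\gamma_r,r)$ and $\zeta'=\zeta(\gamma_{r'},r')$ exist, with $r<r'$. Expanding the second inequality of \eqref{E:HL} in both times gives $\zeta'\xi'^2-\zeta\xi^2\le(\xi'-\xi)^2/(r'-r)$ for all $\xi,\xi'\in\R$. Taking $\xi'=1$ and $\xi=1-(r'-r)\zeta'>0$, we obtain
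\begin{equation}\label{E:third}
\zeta\ge\frac{\zeta'}{1-(r'-r)\zeta'} .
\end{equation}
This also holds for constant geodesics.

All $\gamma\in G$ with $\gamma_r=c$ have $\phi(\gamma_0)=S(c,r):=\Psi(c,r)+r\ell^p/p$. On $I_c$ this function is locally Lipschitz, with $\dot S=\ell^p(1-r\zeta)$ a.e. It is also non-decreasing. Indeed, $\gamma_0$ maximizes the left side of \eqref{E:HL}; comparing the maximizers at two times shows that $\sfd(\gamma_0,c)$, and then $\phi(\gamma_0)$, is non-decreasing in $r$. So $S(c,\cdot)$ takes all but countably many values at most once.

\step{2}{An inequality between sets.}
For $\theta\in[0,1]$ and a.e.\ $r$ define
\[
\mm_r^\theta=\big(1+(\theta-r)\zeta(\cdot,r)\big)\,\mm\llcorner_{\ee_r(G)} .
\]
Given $r_0<r<r_1$ and a compact set $G'\subset G$, let
\[
C(G')=\{\gamma_r:\ \gamma\in G,\ \gamma_{r_0}\in\ee_{r_0}(G'),\ \gamma_{r_1}\in\ee_{r_1}(G')\}.
\]
Writing $r=(1-s)r_0+sr_1$, put $\sigma_0(\ell)=\sigma_{K,1}^{(1-s)}((r_1-r_0)\ell)$ and $\sigma_1(\ell)=\sigma_{K,1}^{(s)}((r_1-r_0)\ell)$. We claim that, for all triples in a set of \emph{regular times} of full measure in $(0,1)$, and for all $G'$ and $\theta$,
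\begin{equation}\label{E:BMG}
\mm_r^\theta(C(G'))\ge\int_{\ee_{r_0}(G')}\sigma_0(\ell)\,d\mm^\theta_{r_0}+\int_{\ee_{r_1}(G')}\sigma_1(\ell)\,d\mm^\theta_{r_1}.
\end{equation}
The coefficients are bounded, as $\ell\le\ell_*$. The inequality is affine in $\theta$, and time reversal exchanges $\theta=0$ and $\theta=1$. So let $\theta=0$.

Call \emph{box} a set of the form
\[
G''=\{\gamma\in G:\ \ell_-\le\ell(\gamma)\le\ell_+,\ \ \gamma_{v_0/\ell(\gamma)}\in A,\ \ \gamma_{v_1/\ell(\gamma)}\in B\},
\]
where $0<v_0<v_1<\ell_-<\ell_+$ are rational and $A,B$ are finite unions of closed balls from a countable base. Let $G''_S$ be its part with $\phi(\gamma_0)=S$, and take $t$ to be the distance from $\ee_0(G''_S)$. Since $\phi+\psi\le\sfd^p/p$, the function $t$ is the arclength along each element of $G''_S$.

Let $E_i$ be the set of points at arclength $v_i$ on these geodesics. Any ray from $E_0$ to $E_1$ extends, by concatenation, to an element of $G''_S$. By Lemma \ref{L:hull} for $E_0\cup E_1$ and by $\CD^1(K,2)$, the restriction of $\mm$ to the union of these rays is an integral of needles, with densities $h_\alpha$ on the \emph{whole} of $[v_0,v_1]$. Call $\qq_S$ the quotient measure, and $\ell_\alpha$ the length of an element of $G''_S$ containing the needle.

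By the end of Step 1 and Fubini's theorem, for a.e.\ $S$, a.e.\ $\alpha$ and a.e.\ $v$, the point $c$ with parameter $v$ on the needle satisfies $S(c,r)=S$ only for $r=v/\ell_\alpha$. Put $F(r)=\mm_r^0(\ee_r(G''))$. The area formula for $S(c,\cdot)$, integrated in $c$, therefore gives
\[
\int\chi(r)F(r)\,dr=\int dS\int\ell_\alpha^{1-p}\int\chi(r)\,h_\alpha(r\ell_\alpha)\,dr\,\qq_S(d\alpha)
\]
for every $\chi\ge0$ supported in $(v_0/\ell_-,v_1/\ell_+)$. Use three translates of an approximate identity, together with the linear inequality satisfied by $h_\alpha$. At Lebesgue points of $F$ in this interval we get
\begin{equation}\label{E:box}
F(r)\ge\min_{[\ell_-,\ell_+]}\sigma_0\cdot F(r_0)+\min_{[\ell_-,\ell_+]}\sigma_1\cdot F(r_1).
\end{equation}
We declare a time regular if $\zeta$ exists a.e.\ on $\ee_r(G)$ and it is a Lebesgue point for each of the countably many boxes.

Given $G'$, choose finitely many short disjoint intervals $[\ell_-,\ell_+]$ which account for almost all of the right side of \eqref{E:BMG} on $\{\ell>0\}$. Enclose the corresponding parts of $G'$ in boxes, with $v_0$ just below $r_0\ell_-$, $v_1$ just above $r_1\ell_+$, and $A,B$ in small neighbourhoods of the points they must contain. The sets $\ee_r(G'')$ are disjoint, since $\ell(c,r)$ is well defined. By compactness they lie in any given neighbourhood of $C(G')$, once the choices are fine enough. The constant geodesics of $G'$ give a further disjoint set, on which there is equality. Summing \eqref{E:box} proves \eqref{E:BMG}.

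\step{3}{The endpoints.}
For $r_0=0<r<r_1\le1$ we have instead
\begin{equation}\label{E:crude}
\mm(C(G'))\ge\kappa\,\mm(\ee_0(G')),\qquad\text{where }\kappa\to1\text{ as }r/r_1\to0 .
\end{equation}
This is a standard consequence of $\MCP$, as in \cite{CH}. Take an ordered finite net of $\ee_{r_1}(G')$, and send each $a\in\ee_0(G')$ to the first minimizer $b$ of $\sfd(a,b)^p/(pr_1^{p-1})+\Psi(b,r_1)$ in the net. If two of the resulting geodesics meet at time $r$, both targets are minimizers for both sources, so the targets coincide. Apply $\MCP(K,2)$ to each target, sum, and refine the net. By \eqref{E:HL}, the limit geodesics extend to elements of $G$, and \eqref{E:crude} follows.

\step{4}{Successive reroutings.}
Consider a random $\gamma\in G$ together with finitely many bounded random variables, called marks, each declared left or right. Given $r_0<r<r_1$, let $Y_0$ be the support of the joint law of $\gamma|_{[0,r_0]}$ and the left marks. Define $Y_1$ in the same way from $\gamma|_{[r_1,1]}$ and the right marks. Let $\Theta$ record the positions at time $r$ of the elements of $G$ which extend the two arcs. By \emph{rerouting} we mean applying Lemma \ref{L:reroute} in this setting and selecting geodesics measurably. This preserves the laws on $Y_0$ and $Y_1$. We say that a mark $h$ \emph{fits} in $\nn$ at time $r$ if $\E[h\,\delta_{\gamma_r}]\le\nn$.

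Start from an optimal plan, with marks $J_i=1/\rho_i(\gamma_i)$, which fit in $\mm$ at the times $i=0,1$. Fix regular times $r_0<r_1<\dots<r_k=\theta$, with $r_0$ close to $0$ and $\theta$ close to $1$. Reroute at $(0,\theta,1)$ using the time reversal of \eqref{E:crude}, and then at $(0,r_0,\theta)$ using \eqref{E:crude}. Now $\kappa J_0$ fits in $\mm$ at time $r_0$, and $\kappa J_1$ fits in $\mm^\theta_\theta$ at time $\theta$, with $\kappa$ close to $1$. Write $\zeta_j=\zeta(\gamma_{r_j},r_j)$ and put
\[
h_0=\kappa J_0\,(1+(\theta-r_0)\zeta_0).
\]

Suppose that $h_j$ fits in $\mm^\theta_{r_j}$ at time $r_j$, with $j\le k-2$; this holds for $j=0$. By \eqref{E:BMG} we can reroute at $(r_j,r_{j+1},\theta)$ with $x=\sigma_0(\ell)h_j$ and $y=\sigma_1(\ell)\kappa J_1$. Afterwards we record as new left marks
\[
y_j:=\kappa J_1,\qquad h_{j+1}:=\sigma_0(\ell)h_j+\sigma_1(\ell)y_j .
\]
Then $h_{j+1}$ fits in $\mm^\theta_{r_{j+1}}$. The later reroutings preserve all relations between left marks. They also preserve the laws of $(\ell,y_j)$ and of $(\ell,\kappa J_1)$, which therefore coincide. The marks $h_j$ are positive, so the $\zeta_j$ exist almost surely.

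Consider the final plan and $0<j<k$. Write $r_j=(1-s)r_0+s\theta$, and evaluate all distortion coefficients at $(\theta-r_0)\ell$. The recursion is the one satisfied by solutions of $h''+K\ell^2h=0$. Hence
\[
h_j=\sigma_{K,1}^{(1-s)}h_0+\sigma_{K,1}^{(s)}\bar y,
\]
where $\bar y$ is a convex combination of $y_0,\dots,y_{j-1}$ with weights depending only on $\ell$.

Let $L_0=1-(r_j-r_0)\zeta_j$ and $L_1=1+(\theta-r_j)\zeta_j$. These are positive, and $(1-s)L_0+sL_1=1$. The variable $J=h_j/L_1$ fits in $\mm$ at time $r_j$. By \eqref{E:third}, $h_0\ge\kappa J_0L_1/L_0$. The Cauchy--Schwarz inequality gives
\[
J\ge\sigma_{K,1}^{(1-s)}\frac{\kappa J_0}{L_0}+\sigma_{K,1}^{(s)}\frac{\bar y}{L_1}\ge\Big(\tau_{K,2}^{(1-s)}\sqrt{\kappa J_0}+\tau_{K,2}^{(s)}\sqrt{\bar y}\Big)^2 .
\]
For $N'\ge2$ one has $\tau^{(s)}_{K,N'}\le s^{1-2/N'}(\tau^{(s)}_{K,2})^{2/N'}$ \cite[Lemma 1.2]{StII}. Jensen's inequality, applied conditionally on $\gamma_{r_j}$, then to the weights $1-s,s$, and finally to $\bar y$, yields
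\begin{equation}\label{E:almost}
\cE_{N'}(\mu_{r_j})\ge\E\,J^{1/N'}\ge\kappa^{1/N'}\,\E\Big[\tau^{(1-s)}_{K,N'}J_0^{1/N'}+\tau^{(s)}_{K,N'}J_1^{1/N'}\Big].
\end{equation}

\step{5}{Passage to the limit.}
The left side of \eqref{E:almost} is weakly upper semicontinuous. As the endpoint marginals are fixed, the right side is lower semicontinuous, by Lusin's theorem. Let $r_0\to0$, $\theta\to1$ and the mesh tend to zero. We obtain a $W_p$-optimal plan satisfying \eqref{E:CD} for all $r$ and all $N'\ge2$. Letting $p\downarrow1$ gives a $W_1$-optimal one.

For general $\mu_i$, use their normalized restrictions to increasing compact sets on which $\rho_i^{\pm1}$ are bounded. The plans are tight by properness, and the same semicontinuity applies. Finally, letting $N'\to\infty$ in \eqref{E:CD} shows that the absolutely continuous part of $\mu_r$ has mass one.
\end{proof}

This completes the proof of part (2).

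\subsection{$\CD^1(K,N)\not\Rightarrow\CD_1(K,N)$ for $N>2$}

Since $\CD^1(K,N)$ becomes stronger as $K$ increases, we may assume $K>0$.

\step{1}{The space.}
Let $\delta=(n-1)/2>0$ and $n'=1+\delta$, so that $n=n'+\delta$. Put $V(s)=\cos^\delta(s\sqrt{K/\delta})$, and fix $L>0$ with $V\ge1/2$ on $[0,L]$. In the smooth case the defining inequality of a density reads $(\log h)''+((\log h)')^2/n\le-K$. By Cauchy--Schwarz,
\begin{equation}\label{E:product}
VF\text{ is a }\CD(K,N)\text{ density whenever }F^{1/n'}\text{ is concave and positive}.
\end{equation}

Let $\varphi$ be smooth, concave and non-decreasing on $[0,\infty)$, with $\varphi(s)=s$ on $[0,1]$ and $\varphi$ constant on $[2,\infty)$. For $\Lambda>3$ and $\kappa>0$ define
\[
W_j(x)=\kappa\Lambda^j\varphi(\Lambda^{-j}x)^{n'},\qquad W=\sum_{j\in\mathbb Z}W_j .
\]
The series converges because $n'>1$. Its sum is smooth on $(0,\infty)$, and $W(\Lambda x)=\Lambda W(x)$. On $[2,3]$ we have $W=\kappa(P+Qx^{n'})$, with $P\ge1$ and $Q=\sum_{j\ge1}\Lambda^{-j\delta}$. Fix $\Lambda$ so large that $3^{n'}Q<\delta$. Then $(\log W)''>0$ on $[2,3]$, and by scaling
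\begin{equation}\label{E:bad}
\limsup_{x\downarrow0}\,(\log(VW))''(x)=+\infty .
\end{equation}
With constants $C$ independent of $\kappa$,
\[
W\le C\kappa x,\qquad0\le W'\le C\kappa,\qquad|W''|\le C\kappa/x,\qquad|(\log(VW_j))'|\le C/x .
\]

From now on $\kappa$ is sufficiently small. Define $w$ by $\int_0^{w(x)}V=W(x)$, so that $0\le w'\le C\kappa$, and let
\[
X=\{(x,y):0\le x\le L,\ 0\le y\le w(x)\},\qquad\sfd=\|\cdot\|_\infty,\qquad\mm=V(x)V(y)\,dx\,dy .
\]
We omit the normalizing constant of $\mm$. The space is compact and geodesic. Indeed, a segment of slope at least $1$ in absolute value with endpoints in $X$ stays in $X$, and any other segment can be replaced by its minimum with $w$.

\step{2}{Failure of entropy convexity.}
For $\vartheta\in[0,1]$, the curves $\int_0^yV=\vartheta W(x)$ have slope less than $1$, so they are rays for $u=-x$. They transport the normalized vertical slices of $\mm$ onto each other.

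If $X$ were $\CD_1(K',N')$, we could apply Lemma \ref{L:B} to this coupling between thin vertical strips. The marginal density $VW$ would then be a $\CD(K',N')$ density. In particular $(\log(VW))''\le-K'$, contrary to \eqref{E:bad}.

The same curves show that two measures whose $\mm$-densities depend only on $x$ have the same $W_2$-distance as their $x$-marginals. So every geodesic between them projects to a geodesic. By Jensen's inequality, $\CD(K',\infty)$, that is $K'$-convexity of $\int\rho\log\rho\,d\mm$, would pass to $([0,L],VW\cL^1)$. This again contradicts \eqref{E:bad}.

\step{3}{Sets without full slices.}
Let $\varsigma$ be one of the four functions $\pm x,\pm y$, and consider the order with $t=\varsigma$. A \emph{full slice} is a set $\{x\}\times[0,w(x)]$. A pair of points is \emph{diagonal} if $|\Delta x|=|\Delta y|$.

\begin{lemma}\label{L:planar}
Let $D\subset X$ be closed and order-convex. If $\varsigma=\pm y$, or if $D$ contains at most one full slice, then $D$ has property {\rm(B)}.
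\end{lemma}

\begin{proof}
Property (B) is invariant under reversal of the order. Consider first $\varsigma=x$. By Fubini's theorem it suffices to prove (B) for the slice measures $V(s)V(y)\,dy$ on levels $s_0<s_r<s_1=s_0+\ell$. We may assume that the slice of $D$ at $s_r$ is not full.

For a related pair in $A\times B$, the intermediate points at level $s_r$ form an interval, which is a point only if the pair is diagonal. Let $Z$ be the union of these intervals, and group the pairs according to the connected components of $Z$.

A one-point component comes from a single diagonal pair, since switching between two diagonals produces a non-diagonal pair. On the union of these components the plan consists of two translations with disjoint sets of intermediate points. There (B) holds, because $V(x)V(y)$ is a $\CD(K,N)$ density along diagonals, by \eqref{E:product}.

Let $I$ be one of the countably many other components. Let $y_i^-,y_i^+$ be the extreme heights at level $s_i$ of its pairs, and define
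\begin{align*}
\alpha(s)&=\max\{y_0^--(s-s_0),\ y_1^--(s_1-s),\ 0\},\\
\beta(s)&=\min\{y_0^++(s-s_0),\ y_1^++(s_1-s),\ w(s)\},\qquad F(s)=\int_{\alpha(s)}^{\beta(s)}V .
\end{align*}
The maximum and the minimum of two rays are rays. So $(y_0^+,y_1^+)$ and $(y_0^-,y_1^-)$ belong to the group, and $[\alpha(s_r),\beta(s_r)]\subset I$. If $\pi_I$ is the part of the plan on this group, then $c_i|\pi_I|\le V(s_i)F(s_i)$. By \eqref{E:product}, it suffices to find a concave majorant of $F^{1/n'}$ on $[s_0,s_1]$ which equals it at $s_r$.

The function $F$ is piecewise smooth, with concave corners. Where $\alpha,\beta$ are affine, $F^{1/n'}$ is concave by the Borell--Brascamp--Lieb inequality, since $V^{1/\delta}$ is concave. Where $\beta=w$ and $\alpha'=\pm1$, we have $|F'|\ge1/4$ and $FF''\le C\kappa\le(1-1/n')F'^2$, so $F^{1/n'}$ is concave there too.

There remains the closed interval, possibly empty, on which $(\alpha,\beta)=(0,w)$. It does not contain $s_r$. Suppose that it lies to the right of $s_r$ and begins at $s_2$. Then $F(s_2)=W(s_2)$ and $F'(s_2-)\ge1/2\ge\sup W'$. So the affine continuation of $F^{1/n'}$ beyond $s_2$ dominates $W^{1/n'}\ge F^{1/n'}$. If instead it lies to the left and ends at $s_3>s_0$, then $F'(s_3+)<0$. The affine continuation to the left works, because $W$ is non-decreasing.

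For $\varsigma=y$ exchange the coordinates. The only boundary constraint that can be active between two related points is $x\le L$. So $\alpha,\beta$ are piecewise affine, and $F^{1/n'}$ is concave.
\end{proof}

\step{4}{Crossing the full slices.}
We claim that for every closed order-convex $D$, the measure $\mm\llcorner_{\T(D)}$ is an integral of needles on distinct rays which are maximal in $D$. By Lemma \ref{L:planar} and Proposition \ref{P:needles}, we may assume that $\varsigma=x$ and that $D$ has more than one full slice. By order-convexity the full slices correspond to an interval $[x_0,x_1]$.

Over this interval we use the curves $y_{j,\vartheta}$, for $j\in\mathbb Z$ and $\vartheta\in(0,1)$, defined by
\[
\int_0^{y_{j,\vartheta}(x)}V=\sum_{i<j}W_i(x)+\vartheta W_j(x).
\]
Their slopes lie in $[0,C\kappa]$, so they are rays. Give $y_{j,\vartheta}$ the density $VW_j$, which is a $\CD(K,N)$ density by \eqref{E:product}. Summing in $j$ and integrating in $\vartheta$ gives $\mm\llcorner_{\{x_0\le x\le x_1\}}$.

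It remains to extend these needles. Proposition \ref{P:needles} applies to $D_-=D\cap\{x\le x_0\}$ and $D_+=D\cap\{x\ge x_1\}$. By Step 2, every point with $x<x_0$ precedes a point of the slice at $x_0$. Hence all the needles of $D_-$ end on this slice, and $D_-$ contains all successors of its points up to the level $x_0$. The symmetric statements hold for $D_+$.

Let $A$ be a non-empty compact subset of a slice of $D_-$ at level $x<x_0-\ve$. Its $\ve$-neighbourhood in the slice at level $x+\ve$ lies in $D_-$, so it is not full. Therefore it contains an interval of length $\ve$ outside $A$. In $D_+$ the same holds backwards, up to a loss of length $C\kappa\ve$ at the top. In both cases the $V$-measure increases by at least $\ve/4$, and it was at most $W(x)$. By Remark \ref{R:hall}, applied on thin slabs,
\begin{equation}\label{E:steep}
h'/h\ge\frac1{4W(x)}-C\ \text{ in }D_-,\qquad h'/h\le-\frac1{4W(x)}+C\ \text{ in }D_+ .
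\end{equation}

Let $Y$ be the set of points of the slice at $x_0$ which have a strict predecessor in $D$. We show that the terminal measure $\int h(x_0)\delta_{\gamma_{x_0}}d\qq$ of the needles of $D_-$ is the slice measure restricted to $Y$. By monotone convergence it is the limit of the slice measures of $D_-$ along almost all levels $x\uparrow x_0$. So it is at most the slice measure, and it is clearly concentrated on $Y$. Conversely, $Y$ is a union of non-degenerate intervals, one for each predecessor. So for all but countably many $(x_0,y)\in Y$ we have $(x,y)\in D_-$ when $x<x_0$ is close to $x_0$. Fatou's lemma gives equality. The same argument applies at $x_1$.

If a middle needle starts at a point of $Y$, attach to it a needle of $D_-$, drawn from the disintegration of $h(x_0)\qq$ over that point and rescaled so that the densities match. Do the same at $x_1$. By \eqref{E:steep} and the bounds of Step 1, the corners are concave when $\kappa$ is small. So we obtain needles whose rays are maximal in $D$ and whose integral is $\mm\llcorner_D$. The ray determines $(j,\vartheta)$, and by Proposition \ref{P:needles} it determines the outer densities. After normalization, the claim follows.

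\step{5}{Arbitrary $1$-Lipschitz functions.}
Let $u$ be $1$-Lipschitz on $X$. Along each ray of $u$, one of the four functions $\varsigma$ increases at unit speed. So the ray lies in a set
\[
D_{\varsigma,c}=\{u+\varsigma=c\}.
\]
This set is closed and order-convex for the order of $\varsigma$, and on it that order coincides with $\Gamma_u$. Call it \emph{thick} if it has positive measure. This is the case whenever it contains a related pair which is not diagonal. There are countably many thick sets, and any two of them meet within a line.

Apply Step 4 to each thick set $D$. Suppose that one of the resulting rays can be extended in $X$. The extension is not a diagonal segment, since it would then stay in $D$. So it lies in another thick set. The needles contained in two thick sets form a null family, and we discard them. The remaining ones lie on distinct transport rays.

Any transport ray not contained in a thick set is a diagonal segment. Along it each $u+\varsigma$ is constant or strictly monotone, so it meets each thick set in at most one point. Two such rays have disjoint interiors: on a common line this follows from maximality, and a transversal crossing would place both in a thick set. Apply Fubini's theorem in each of the four diagonal directions. The union of these rays meets the thick sets in a null set, and on it $\mm$ disintegrates with densities proportional to $V(x)V(y)$. These are $\CD(K,N)$ densities by \eqref{E:product}.

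The two families together disintegrate $\mm\llcorner_{\T_u}$ along distinct transport rays. Thus $X$ satisfies $\CD^1(K,N)$. Together with Step 2, this proves part (3) and concludes the proof of Theorem \ref{T:main}. \qed

\end{document}
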